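\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{Claim}[theorem]{Claim}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\allowdisplaybreaks[1]

\title{Arbitrarily slow M\"obius disjointness for\\ strictly ergodic analytic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Algom and Wang showed, using zero-dimensional systems whose invariant measures live on fixed points, that the averages in Sarnak's conjecture can tend to zero arbitrarily slowly. We show that this happens, at all large times, for real analytic, volume preserving, minimal and uniquely ergodic diffeomorphisms of zero entropy that satisfy the conjecture. The manifold and the analytic observable are explicit and do not depend on the rate, and the M\"obius function can be replaced by any bounded sequence. We also find the dimensions in which this last statement has $C^\infty$ examples: they exist on every closed manifold of dimension at least three, and on no surface or circle.
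\end{abstract}

\section{Introduction}

Let $T$ be a continuous self-map of a compact metric space $X$, and let $\mu$ be the M\"obius function. The system $(X,T)$ is called \emph{M\"obius disjoint} if
\begin{equation}\label{Eq Sarnak}
\frac1N\sum_{n=1}^N\mu(n)F(T^nx)=o(1)\quad\text{for all }F\in\mathcal C(X)\text{ and all }x\in X.
\end{equation}
Sarnak \cite{Sarnak} conjectured that every system of zero topological entropy has this property. The survey \cite{FKL} describes many of the known cases.

This paper is about the size of the $o(1)$ in \eqref{Eq Sarnak}. By a \emph{rate} we mean a non-increasing, strictly positive sequence $\tau(N)\to0$. For every rate, Algom and Wang \cite{AW1} built a M\"obius disjoint system of zero entropy in which one of these averages is at least a constant times $\tau(N)$ along a subsequence. Their result extends to bounded weights $a_n$ with $\limsup\frac1N\sum_{n\le N}|a_n|>0$. In \cite{AW2} they replaced the subsequence by all large $N$ for the weight $\mu$. The theorem there concerns logarithmic averages, but the block estimate in its proof applies to Ces\`aro averages too. In both papers $X$ is totally disconnected and all invariant measures are carried by fixed points. One might therefore hope that smoothness, minimality or unique ergodicity would force a rate. Our main result is that they do not, even when combined.

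\begin{theorem}\label{Thm Mobius}
There are a closed real analytic manifold $X$ of dimension $8$, an analytic volume form on $X$, and a real analytic function $f:X\to\R$ with the following property. For every rate $\tau$ there is a real analytic, volume preserving, minimal and uniquely ergodic diffeomorphism $T$ of $X$, of zero topological entropy, such that:
\begin{enumerate}
\item For some $x\in X$ and all large $N$,
$$\frac1N\sum_{n=1}^N\mu(n)f(T^nx)\ge\tau(N).$$
\item The system $(X,T)$ is M\"obius disjoint.
\end{enumerate}
\end{theorem}

We make two comments on the statement. First, the regularity of $f$ matters. If $x$ has an infinite orbit in any system, the average in \eqref{Eq Sarnak} is a functional on $\mathcal C(X)$ of norm $\frac1N\sum_{n\le N}|\mu(n)|$. So the Banach--Steinhaus theorem already gives slow decay along a subsequence for some \emph{continuous} observable depending on $\tau$. Our observable is analytic and is fixed before $\tau$. Second, one should not expect to fix $T$ before $\tau$ as well. As noted in \cite{AW1}, this would disprove Sarnak's conjecture, which implies that \eqref{Eq Sarnak} holds uniformly in $x$ for every zero entropy system and every $F$ \cite[Corollary 10]{AKLR}.

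Theorem \ref{Thm Mobius} follows from a result for arbitrary bounded weights, with no density assumption.

\begin{theorem}\label{Thm general}
There are $X$ and a volume form as above, and a real analytic function $f:X\to\CC$, with the following property. For every rate $\tau$ there is a real analytic, volume preserving diffeomorphism $T$ of $X$ such that:
\begin{enumerate}
\item There is $N_*$ such that for every complex sequence with $|a_n|\le1$, some $x\in X$ satisfies
\begin{equation}\label{Eq main}
\re\sum_{n=1}^Na_nf(T^nx)\ \ge\ \tau(N)\sum_{n=1}^N|a_n|-\frac1{\tau(N)}\qquad\text{for all }N\ge N_*.
\end{equation}
\item The system $(X,T)$ has zero topological entropy, and it is minimal, uniquely ergodic and M\"obius disjoint.
\end{enumerate}
\end{theorem}

To deduce Theorem \ref{Thm Mobius}, apply this with $a_n=\mu(n)$ and the rate $\tau'(N)=\tau(N)^{1/2}+N^{-1/3}$, take the observable $\re f$, and recall that $\frac1N\sum_{n\le N}|\mu(n)|\to6/\pi^2$. With the same $\tau'$ and any $|a_n|\le 1$, summation by parts turns \eqref{Eq main} into
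$$\re\sum_{n=1}^N\frac{a_nf(T^nx)}n\ \ge\ \tau'(N)\sum_{n=1}^N\frac{|a_n|}n-O(1).$$
So the lower bounds of both \cite{AW1} and \cite{AW2} hold in our systems, the latter now for every bounded weight. Since $1/\tau$ may grow as slowly as we like, \eqref{Eq main} also has content for sparse weights, such as the indicator function of the primes.

If we ask only for a $C^\infty$ diffeomorphism, we can say exactly in which dimensions \eqref{Eq main} is possible.

\begin{theorem}\label{Thm dimension}
Let $Y$ denote a closed connected smooth manifold.
\begin{enumerate}
\item If $\dim Y\ge3$, there is $f\in C^\infty(Y,\CC)$ such that, for every rate $\tau$, some M\"obius disjoint $C^\infty$ diffeomorphism of $Y$ of zero entropy satisfies part (1) of Theorem \ref{Thm general}.
\item There are a rate $\tau_0$ and a sequence $a_n\in\{-1,1\}$ such that
$$\sup_{x\in Y}\Big|\frac1N\sum_{n=1}^Na_nf(T^nx)\Big|=o(\tau_0(N))$$
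whenever $\dim Y\le2$, $T$ is a $C^{1+\beta}$ diffeomorphism of $Y$ of zero entropy for some $\beta>0$, and $f$ is H\"older. If Sarnak's conjecture is true, the same holds for $a_n=\mu(n)$ and a suitable $\tau_0$.
\end{enumerate}
\end{theorem}

Part (1) combines a simple subshift with the embedding method of Lin and Tian \cite{LT}, and its examples are neither minimal nor volume preserving. Part (2) rests on Katok's horseshoe theorem \cite{Katok}; see Fayad and Zhang \cite{FZ} for a related contrast between surfaces and higher dimensions. We do not know whether Theorem \ref{Thm general} holds in dimensions $3$ to $7$. Along a subsequence, dimension $4$ suffices (Remark \ref{Remark dim 4}).

Let us outline the proof of Theorem \ref{Thm general}. Let $M$ be the suspension of a hyperbolic automorphism of $\T^2$. Our building block is a skew product on $\T\times M$ over a rotation $\theta\mapsto\theta+\alpha$. In the fiber it moves for unit time along the unstable direction, and then for time $\varphi(\theta)$ along the suspension flow, where $\int\varphi=0$. For irrational $\alpha$ the entropy is zero. For rational $\alpha$ that resonates with $\varphi$ there is hyperbolic behaviour, and we show that an orbit can then be steered so as to correlate with any given weight. A Liouville number imitates a resonance for as long as we wish, but it leaves gaps between consecutive resonances. We therefore take the product of two blocks whose resonances interlace.

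The unstable motion has two uses. It gives different times different phases, so that no weight can cancel out. Also, it always goes in the same direction while the flow motion is recurrent. This determines the invariant measures of $T$ and of $T^p\times T^{p'}$, and M\"obius disjointness follows from the K\'atai--Bourgain--Sarnak--Ziegler criterion.

Several of these ideas come from earlier work. Driving a chaotic system by a slowly growing cocycle is the mechanism of \cite{DDKN} and \cite{AW1}, and alternating scales appear in \cite{AW1}. Interlaced Liouville numbers go back to Yoccoz \cite{Yoccoz}. Ku\l aga-Przymus and Lema\'nczyk \cite{KL} proved M\"obius disjointness for related extensions of rotations by studying joinings of powers.

\section{Proof of Theorem \ref{Thm general} Part (1)}

\subsection{Preliminaries}

Write $\T=\R/\Z$ and $e(t)=\exp(2\pi\mathrm it)$. For $b,b'\in\CC^2$, the product $b\cdot b'$ is the bilinear one and $|b|$ is the Euclidean norm. Let
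$$A=\begin{pmatrix}5&2\\2&1\end{pmatrix},\qquad\lambda=3+2\sqrt2,$$
and let $w_\pm$ be unit vectors with $Aw_\pm=\lambda^{\pm1}w_\pm$. They are orthogonal and have irrational slopes. Define
$$M=(\T^2\times\R)\big/\big((v,s+1)\sim(Av,s)\big).$$
Writing $v=v_+w_++v_-w_-$, we give $M$ the metric $ds^2+\lambda^{2s}dv_+^2+\lambda^{-2s}dv_-^2$. Its volume is the probability measure $\vol=dv\,ds$.

For $\alpha\in\T$ and $\varphi\in\mathcal C(\T,\R)$ define a homeomorphism of $\T\times M$ by
$$T_{\alpha,\varphi}(\theta,v,s)=\big(\theta+\alpha,\ v+\lambda^{-s}w_+,\ s+\varphi(\theta)\big).$$
The formula respects the identification. The map preserves volume, and it is an analytic diffeomorphism if $\varphi$ is analytic. With $S^\alpha_n\varphi(\theta)=\sum_{j=0}^{n-1}\varphi(\theta+j\alpha)$, its iterates are
\begin{equation}\label{Eq iterates}
T_{\alpha,\varphi}^n(\theta,v,s)=\Big(\theta+n\alpha,\ v+\sum_{j=0}^{n-1}\lambda^{-s-S_j^\alpha\varphi(\theta)}w_+,\ s+S_n^\alpha\varphi(\theta)\Big).
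\end{equation}

Next we define the observable. For $m\in\Z$ let $\xi_m=A^m(1,0)^{t}\in\Z^2$. These vectors are pairwise non-parallel, and $\xi_m\equiv(1,0)\bmod 2$. For $r\in\{1,3\}$ put
$$\eta(t)=\exp(-\lambda^{2t}-\lambda^{-2t}),\qquad P_r(t)=\sum_{j>0,\ j\equiv r\bmod 4}e^{-j^2}e(jt),$$
$$g_r(v,s)=\sum_{m\in\Z}\eta\Big(s-m-\frac r4\Big)P_r(\xi_m\cdot v),\qquad g=(g_1,g_3).$$

\begin{Lemma}\label{Lemma g}
The map $g:M\to\CC^2$ is well defined and real analytic. Moreover:
\begin{enumerate}
\item $g(v+(\frac12,0),s)=-g(v,s)$.
\item There is $c_0>0$ with $c_0\le|g|\le1$ everywhere.
\item $|g(v+tw_\pm,s)-g(v,s)|=O(|t|\lambda^{\pm s})$, uniformly in $v,s,t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Give $v$ and $s$ imaginary parts of size at most $\delta$, with $\re s$ in a bounded set. For small $\delta$ we have $|\eta(s-m-r/4)|\le\exp(-c\lambda^{2|m|})$, where $c>0$ does not depend on $\delta$. Also
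$$|e(j\xi_m\cdot v)|\le\exp(2\pi\delta j\lambda^{|m|})\le\exp(j^2/2+2\pi^2\delta^2\lambda^{2|m|}).$$
So for small $\delta$ the double series converges uniformly, and $g$ is analytic. Since $\xi_{m+1}\cdot v=\xi_m\cdot Av$, we have $g(v,s+1)=g(Av,s)$.

Part (1) holds because $j$ and the first coordinate of $\xi_m$ are odd. Part (3) holds because $g$ is Lipschitz on the compact manifold $M$.

For part (2), note that $\frac12e^{-r^2}\le|P_r|\le2e^{-r^2}$ and $\sum_m\eta(t-m)<\frac12$. This gives $|g|\le1$. Given $s$, choose $r$ and $m$ with $|s-m-r/4|\le\frac14$. The corresponding value of $\eta$ is at least $\exp(-2\sqrt2)>e^{-3}$. The other values of $\eta$ in the series for $g_r$ sum to at most $2\sum_{l\ge0}\exp(-\lambda^{3/2+2l})<e^{-13}$. Hence $|g_r(v,s)|\ge e^{-9}(\frac12e^{-3}-2e^{-13})>0$.
\end{proof}

\subsection{Finding correlations at a resonance}

\begin{Definition}
A pair $(\alpha,\varphi)$ is \emph{resonant} if $\alpha=p/q$ in lowest terms and $\varphi(\theta)=\sum_{l=1}^qc_l\cos(2\pi l\theta)$, with all $c_l$ rational and $c_q>0$.
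\end{Definition}

There are countably many resonant pairs, and each satisfies
\begin{equation}\label{Eq resonance}
S_q^\alpha\varphi(\theta)=qc_q\cos(2\pi q\theta).
\end{equation}
We will only use initial points of the form $(0,v,s_*)$, for one fixed $s_*\in\R$. Given any pair $(\alpha,\varphi)$, define $s_n$ and $u_n$ for $n\in\Z$ by
$$s_0=s_*,\quad u_0=0,\quad s_{n+1}=s_n+\varphi(n\alpha),\quad u_{n+1}=u_n+\lambda^{-s_n}.$$
Then $T^n_{\alpha,\varphi}(0,v,s_*)=(n\alpha,v+u_nw_+,s_n)$. Put
$$G_n(v)=G_n^{\alpha,\varphi}(v)=g(v+u_nw_+,s_n),\qquad\beta_{m,n}=u_n\,\xi_m\cdot w_+=\lambda^mu_n\,\xi_0\cdot w_+.$$
The sequence $u_n$ is strictly increasing. So for $n\ne n'$ the difference $\beta_{m,n}-\beta_{m,n'}$ is $\lambda^{-s_*}$ times a non-zero number that does not depend on $s_*$. Avoiding a countable set, we fix $s_*$ once and for all so that
\begin{equation}\label{Eq generic}
4(\beta_{m,n}-\beta_{m,n'})\notin\Z\quad\text{for every resonant pair, every $m$, and all }n\ne n'.
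\end{equation}

\begin{Lemma}\label{Lemma block}
For every resonant pair there is $\kappa>0$ such that every finitely supported sequence $b_n\in\CC^2$ satisfies
$$\max_{v\in\T^2}\ \re\sum_nb_n\cdot G_n(v)\ge\kappa\Big(\sum_n|b_n|^2\Big)^{1/2}.$$
\end{Lemma}

\begin{proof}
Write $b_n=(b_{1,n},b_{3,n})$ and $\Phi(v)=\re\sum_nb_n\cdot G_n(v)$. Then
$$\Phi(v)=\re\sum_{m\in\Z}\ \sum_{j>0\text{ odd}}e^{-j^2}B_{m,j}\,e(j\xi_m\cdot v),\qquad B_{m,j}=\sum_nb_{r,n}\,\eta\Big(s_n-m-\frac r4\Big)e(j\beta_{m,n}),$$
where $r\in\{1,3\}$ is the residue of $j$ modulo $4$. The frequencies $\pm j\xi_m$ are all distinct, and $\max\Phi=\|\Phi\|_\infty$ by Lemma \ref{Lemma g} part (1). Therefore
\begin{equation}\label{Eq Parseval}
(\max\Phi)^2\ge\|\Phi\|_{L^2}^2=\frac12\sum_{m,j}e^{-2j^2}|B_{m,j}|^2.
\end{equation}

It remains to recover $b_{r,n}$ from the numbers $B_{m,j}$. Fix $r$, let $J$ be large, and let $\mathcal J=\{r,r+4,\dots,r+4(J-1)\}$. For $n,n'\in\Z$, with $m=\lfloor s_n\rfloor$, define
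$$\Gamma(n,n')=\frac{\eta(s_{n'}-m-r/4)}{\eta(s_n-m-r/4)}\cdot\frac1J\sum_{j\in\mathcal J}e\big(j(\beta_{m,n'}-\beta_{m,n})\big).$$
Then $\Gamma(n,n)=1$, and
\begin{equation}\label{Eq dual}
\Big|\sum_{n'}\Gamma(n,n')b_{r,n'}\Big|\le\frac1{\eta(1)}\max_{j\in\mathcal J}|B_{\lfloor s_n\rfloor,j}|.
\end{equation}

Choose a positive multiple $Q$ of $q$ such that $\Delta=Qc_q$ is an integer. By \eqref{Eq resonance}, $s_{n+Q}=s_n+\Delta$, and so $u_{n'+Q}-u_{n+Q}=\lambda^{-\Delta}(u_{n'}-u_n)$. It follows that $\Gamma(n+Q,n'+Q)=\Gamma(n,n')$. It also follows that $\sum_{n'}\eta(s_{n'}-m-r/4)<\infty$. By \eqref{Eq generic}, $\Gamma(n,n')\to0$ as $J\to\infty$ whenever $n\neq n'$. By dominated convergence we can fix $J$, independently of $b$, with
$$\sum_{n=1}^Q\sum_{n'\ne n}|\Gamma(n,n')|\le\frac12.$$
By periodicity, every row and every column of $\Gamma-I$ has $\ell^1$ norm at most $\frac12$. Schur's test gives $\|\Gamma-I\|_{\ell^2\to\ell^2}\le\frac12$. Each $m$ equals $\lfloor s_n\rfloor$ for at most $Q$ values of $n$, so \eqref{Eq dual} yields
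$$\sum_n|b_{r,n}|^2\le\frac{4Q}{\eta(1)^2}\sum_m\sum_{j\in\mathcal J}|B_{m,j}|^2.$$
Since $\mathcal J$ is a fixed finite set, this and \eqref{Eq Parseval} prove the Lemma.
\end{proof}

We now join such orbit segments by shadowing. A block of length about $L$ gains $L^{-1/2}$ per unit of weight, while a well placed junction loses only $O(L^{-1})$.

\begin{Lemma}\label{Lemma steering}
For every resonant pair there are $\epsilon>0$ and $C\ge1$ with the following property. For every integer $N'\ge1$, every $v\in\T^2$, and every sequence $b_n\in\CC^2$ with $|b_n|\le1$, there is $v'\in\T^2$ such that:
\begin{enumerate}
\item We have
$$\sum_{n=1}^{N'}|G_n(v')-G_n(v)|\le C,\qquad\dist(v,v')+\sum_{1\le n\le N'/2}|G_n(v')-G_n(v)|\le\frac C{N'}.$$
\item For every $N\ge N'$,
$$\re\sum_{N'<n\le N}b_n\cdot G_n(v')\ge\epsilon\sum_{N'<n\le N}|b_n|-C.$$
\end{enumerate}
\end{Lemma}

\begin{proof}
In this proof implied constants depend only on the pair. Let $\rho=\lambda^{-c_q}<1$. Since $s_n=c_qn+O(1)$, we have $\lambda^{-s_n}\asymp\rho^n$. Let $L$ be a large integer, to be fixed at the end, and put
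$$D(t)=\sum_{n>N'}|b_n|\rho^{|n-t|}.$$
For $l\ge0$ let $t_l$ minimize $D$ among the $L$ integers in $[N'+2lL,\,N'+(2l+1)L)$. The block $I_l=(t_l,t_{l+1}]$ has length at most $3L$. By Lemma \ref{Lemma block} and the Cauchy--Schwarz inequality there is $z_l\in\T^2$ with
\begin{equation}\label{Eq gain}
\re\sum_{n\in I_l}b_n\cdot G_n(z_l)\ge\frac\kappa{\sqrt{3L}}\sum_{n\in I_l}|b_n|.
\end{equation}

Set $v_{-1}=v$. Suppose $v_{l-1}$ is defined, and let $m=\lfloor s_{t_l}\rfloor$. Since $A^{-m}[0,1)^2$ is a fundamental domain for $\Z^2$, we can write
$$z_l-v_{l-1}=y_+w_++y_-w_-\ \bmod\Z^2,\qquad y_+=O(\rho^{t_l}),\quad y_-=O(\rho^{-t_l}).$$
Put $v_l=v_{l-1}+y_+w_+=z_l-y_-w_-$. By Lemma \ref{Lemma g} part (3),
$$|G_n(v_l)-G_n(v_{l-1})|=O(\rho^{t_l-n}),\qquad|G_n(v_l)-G_n(z_l)|=O(\rho^{n-t_l}).$$
The points $v_l$ converge to some $v'$. We have $\dist(v,v')=O(\rho^{N'})$ and $|G_n(v')-G_n(v)|=O(\rho^{N'-n})$, which gives part (1).

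For $n\in I_l$ the same estimates give $|G_n(v')-G_n(z_l)|=O\big(\sum_h\rho^{|n-t_h|}\big)$. By the choice of the $t_h$,
\begin{align*}
\sum_{N'<n\le N}|b_n|\sum_h\rho^{|n-t_h|}&\le\sum_{t_h\le N}D(t_h)+O(1)\le\frac1L\sum_{N'\le t\le N+L}D(t)+O(1)\\
&\le O\Big(\frac1L\Big)\sum_{N'<n\le N}|b_n|+O(1).
\end{align*}
All but at most $4L$ of the integers in $(N',N]$ lie in blocks contained in $(N',N]$. Summing \eqref{Eq gain} over these blocks,
$$\re\sum_{N'<n\le N}b_n\cdot G_n(v')\ge\Big(\frac\kappa{\sqrt{3L}}-O\Big(\frac1L\Big)\Big)\sum_{N'<n\le N}|b_n|-O(L).$$
Fixing $L$ large enough gives part (2).
\end{proof}

\subsection{Construction of the system}\label{Section system}

Fix a rate $\tau$. The distance between two pairs will be $\dist(\alpha,\alpha')+\|\varphi-\varphi'\|_\infty$. We construct resonant pairs $(\alpha_k,\varphi_k)$, times $N_k$ and radii $r_k$ by induction. Start with
$$(\alpha_{-1},\varphi_{-1})=(\alpha_0,\varphi_0)=(0,0),\qquad r_{-1}=r_0=1,\qquad q_0=1,\qquad N_0=0.$$

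At step $k\ge1$ choose a prime $q_k>q_{k-1}$, a reduced fraction $\alpha_k=p_k/q_k$, and a multiple $n_k\ge\exp(q_k^2)$ of $q_k$. Put
$$\varphi_k(\theta)=\varphi_{k-2}(\theta)+\frac1{n_k}\cos(2\pi q_k\theta).$$
Taking $q_k$ large, we arrange that $(\alpha_k,\varphi_k)$ is within $r_{k-2}/2$ of $(\alpha_{k-2},\varphi_{k-2})$. The new pair is resonant. Let $\epsilon_k$ and $C_k$ be its constants from Lemma \ref{Lemma steering}. Then choose an integer $N_k\ge\max\{2N_{k-1},2^kC_k\}$ so large that
\begin{equation}\label{Eq Nk}
\tau(N)\le c_0\min_{l\le k}\epsilon_l\quad\text{and}\quad\frac1{\tau(N)}\ge2N_{k-1}+3+4\sum_{l=1}^kC_l\qquad\text{for all }N>\frac{N_k}2.
\end{equation}

The radius $r_k$, $k\ge1$, is first needed at step $k+2$, and we choose it after step $k+1$. We take
$$0<r_k\le\min\Big\{\frac{r_{k-2}}2,\ \frac1{kq_kq_{k+1}}\Big\}$$
so small that every pair $(\alpha,\varphi)$ within $r_k$ of $(\alpha_k,\varphi_k)$ satisfies
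\begin{gather}
\sum_{n=1}^{N_{k+1}}\sup_v\big|G_n^{\alpha,\varphi}(v)-G_n^{\alpha_k,\varphi_k}(v)\big|\le2^{-k},\label{Eq close}\\
\dist(n_k\alpha,0)\le\frac1k,\qquad\sup_\theta\big|S^\alpha_{hn_k}\varphi(\theta)-h\cos(2\pi q_k\theta)\big|\le\frac1k\quad(1\le h\le k).\label{Eq rigid}
\end{gather}
This is possible because the left-hand sides are continuous in $(\alpha,\varphi)$ and, by \eqref{Eq resonance}, all vanish at $(\alpha_k,\varphi_k)$.

For $i\in\{0,1\}$, the pairs with $k\equiv i\bmod2$ converge to a pair $(\alpha^{(i)},\varphi^{(i)})$. This limit is within $r_k$ of $(\alpha_k,\varphi_k)$ for each such $k\ge1$, so it satisfies \eqref{Eq close} and \eqref{Eq rigid}. The function $\varphi^{(i)}$ has mean zero, and it is entire since $n_k\ge\exp(q_k^2)$. We define
$$X=(\T\times M)^2,\qquad T=T_{\alpha^{(0)},\varphi^{(0)}}\times T_{\alpha^{(1)},\varphi^{(1)}},\qquad f\big((\theta,y),(\theta',y')\big)=g(y)\cdot g(y').$$
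Then $T$ is an analytic volume preserving diffeomorphism and $|f|\le1$. Neither $X$ nor $f$ depends on $\tau$.

\subsection{Construction of the point}

Let $|a_n|\le1$. Write $G_n^{(i)}$ for $G_n^{\alpha^{(i)},\varphi^{(i)}}$. At a point $x=\big((0,v^{(0)},s_*),(0,v^{(1)},s_*)\big)$ we have
$$f(T^nx)=G_n^{(0)}(v^{(0)})\cdot G_n^{(1)}(v^{(1)}).$$
Let $x_0$ be the point with $v^{(0)}=v^{(1)}=0$. Given $x_{k-1}$, with coordinates $v^{(0)},v^{(1)}$, let $i\equiv k\bmod 2$. Apply Lemma \ref{Lemma steering} to the pair $(\alpha_k,\varphi_k)$ with
$$N'=N_k,\qquad v=v^{(i)},\qquad b_n=a_nG_n^{(1-i)}(v^{(1-i)}).$$
Note that $c_0|a_n|\le|b_n|\le1$ by Lemma \ref{Lemma g}. Let $x_k$ be obtained from $x_{k-1}$ by replacing $v^{(i)}$ with $v'$, and put $F_n^k=f(T^nx_k)$. Lemma \ref{Lemma steering}, \eqref{Eq close} and the bound $N_k\ge2^kC_k$ give
\begin{gather}
\sum_{n=1}^{N_k}|F_n^k-F_n^{k-1}|\le C_k+1,\qquad\sum_{1\le n\le N_k/2}|F_n^k-F_n^{k-1}|\le3\cdot2^{-k},\label{Eq past}\\
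\re\sum_{N_k<n\le N}a_nF_n^k\ge c_0\epsilon_k\sum_{N_k<n\le N}|a_n|-C_k-1\qquad(N_k\le N\le N_{k+1}).\label{Eq present}
\end{gather}
Step $k$ moves $v^{(i)}$ by at most $2^{-k}$, so the points $x_k$ converge to some $x\in X$.

\begin{Claim}
The point $x$ satisfies \eqref{Eq main} with $N_*=N_2$.
\end{Claim}

\begin{proof}
Let $N\ge N_2$, and let $K\ge2$ be the largest index with $N_K/2<N$. For $N_k<n\le N_{k+1}$, $k\ge1$, write
$$f(T^nx)=F_n^k+\sum_{l>k}(F_n^l-F_n^{l-1}).$$
Every $l$ in this sum has $n\le N_l$. If moreover $l>K$ and $n\le N$, then $n\le N_l/2$. So by \eqref{Eq past}, the total size of these corrections over $N_1<n\le N$ is at most $\sum_{l\le K}(C_l+1)+3$.

The main terms $F_n^k$ with $n\le N$ all have $k\le K$, so $c_0\epsilon_k\ge\tau(N)$ by \eqref{Eq Nk}. We estimate them by \eqref{Eq present}. For $n\le N_1$ we use $|f|\le1$ and $\tau(N)\le1$. Altogether,
$$\re\sum_{n=1}^Na_nf(T^nx)\ge\tau(N)\sum_{n=1}^N|a_n|-2N_1-3-2\sum_{l=1}^K(C_l+1).$$
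By \eqref{Eq Nk} with $k=K$, the total amount subtracted is at most $1/\tau(N)$.
\end{proof}

\begin{Remark}\label{Remark dim 4}
Perform only the odd steps, with $b_n=(a_n,0)$. The same estimates, with the terms $n\le N_k$ bounded trivially, give the inequality in \eqref{Eq main} at the times $N=N_{k+1}$, $k$ odd, for the map $T_{\alpha^{(1)},\varphi^{(1)}}$ and the observable $g_1$. This four-dimensional system is a factor of $(X,T)$, so it inherits part (2) of Theorem \ref{Thm general}.
\end{Remark}

\section{Proof of Theorem \ref{Thm general} Part (2)}

We keep the notation of Section \ref{Section system}. After computing the entropy, we describe the invariant measures of $T^p\times T^{p'}$. The remaining assertions all follow from that description.

\begin{Lemma}\label{Lemma independent}
The numbers $1,\alpha^{(0)},\alpha^{(1)}$ are linearly independent over $\mathbb Q$.
\end{Lemma}

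\begin{proof}
Suppose $l\alpha^{(0)}+l'\alpha^{(1)}\in\Z$ with $l,l'\in\Z$, and take an even $k>|l|+|l'|$. Both $r_k$ and $r_{k+1}$ are at most $1/(kq_kq_{k+1})$. So $l\alpha_k+l'\alpha_{k+1}$ is at distance less than $1/(q_kq_{k+1})$ from $\Z$, and it must be an integer. Then $q_k\mid l$ and $q_{k+1}\mid l'$. Since $q_k>k$, this forces $l=l'=0$.
\end{proof}

\begin{Claim}
The topological entropy $h(T)$ is zero.
\end{Claim}

\begin{proof}
Let $(\alpha,\varphi)$ be either of the two limit pairs. Since $\alpha$ is irrational and $\int\varphi=0$, we have $m_n:=\max_{j\le n}\|S_j^\alpha\varphi\|_\infty=o(n)$. Also $\|(S_j^\alpha\varphi)'\|_\infty=O(j)$. Differentiating \eqref{Eq iterates} and using the metric of $M$, we get
$$\|DT^n_{\alpha,\varphi}\|_\infty=O(n^2\lambda^{m_n})=e^{o(n)}.$$
A $C^1$ map of a closed $d$-manifold with derivative bounded by $R\ge1$ has entropy at most $d\log R$ \cite[Chapter 7]{Walters}. Hence $nh(T)=h(T^n)=o(n)$.
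\end{proof}

Fix distinct positive integers $p,p'$, and let $\nu$ be an ergodic invariant probability measure for $T^p\times T^{p'}$ on $X\times X=\T^4\times M^4$. Denote the coordinates by $\boldsymbol\theta\in\T^4$ and $y_1,\dots,y_4\in M$. Let $\sigma_j\in\T$ be the $s$-coordinate of $y_j$ modulo $1$. The first step follows Furstenberg's approach to torus extensions \cite{Furstenberg}.

\begin{Lemma}\label{Lemma circle}
Under $\nu$, the vector $\boldsymbol\sigma=(\sigma_1,\dots,\sigma_4)$ is uniformly distributed on $\T^4$ and independent of $\boldsymbol\theta$.
\end{Lemma}

\begin{proof}
The law of $\boldsymbol\theta$ is ergodic for a translation. By Lemma \ref{Lemma independent} it is the image of Lebesgue measure on $\T^2$ under a map
$$(t_0,t_1)\mapsto(\zeta_0+pt_0,\ \zeta_1+pt_1,\ \zeta_0'+p't_0,\ \zeta_1'+p't_1).$$
Let $\boldsymbol\ell=(\ell_0,\ell_1,\ell_0',\ell_1')\in\Z^4\setminus\{0\}$. Let $H(t_0,t_1)$ be the conditional expectation of $e(\boldsymbol\ell\cdot\boldsymbol\sigma)$ given $\boldsymbol\theta$, pulled back by this map. We must show that $H=0$. By invariance, almost everywhere
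$$H(t_0+\alpha^{(0)},t_1+\alpha^{(1)})=e\big(\Psi_0(t_0)+\Psi_1(t_1)\big)H(t_0,t_1),$$
where
$$\Psi_i(t)=\ell_i\,S_p^{\alpha^{(i)}}\varphi^{(i)}(\zeta_i+pt)+\ell_i'\,S_{p'}^{\alpha^{(i)}}\varphi^{(i)}(\zeta_i'+p't).$$
Assume $(\ell_0,\ell_0')\ne(0,0)$; the other case is symmetric. Write $\alpha=\alpha^{(0)}$ and $\varphi=\varphi^{(0)}$, and let $K(t,t')=\int H(t,u)\overline{H(t',u)}\,du$. Then
\begin{equation}\label{Eq kernel}
K(t+n\alpha,t'+n\alpha)=e\big(S_n^\alpha\Psi_0(t)-S_n^\alpha\Psi_0(t')\big)K(t,t').
\end{equation}
We have $S_n^\alpha\Psi_0(t)=\ell_0S^\alpha_{pn}\varphi(\zeta_0+pt)+\ell_0'S^\alpha_{p'n}\varphi(\zeta_0'+p't)$. Pass to a subsequence of even $k$ along which $q_k\zeta_0\to\zeta$ and $q_k\zeta_0'\to\zeta'$ in $\T$. By \eqref{Eq rigid}, uniformly in $t$,
$$S^\alpha_{n_k}\Psi_0(t)=R(q_kt)+o(1),\qquad R(t):=\ell_0p\cos2\pi(\zeta+pt)+\ell_0'p'\cos2\pi(\zeta'+p't).$$
The function $R$ is not constant, since $p\ne p'$. Also $n_k\alpha\to0$, so for $n=n_k$ the left side of \eqref{Eq kernel} tends to $K$ in $L^1$. Hence
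$$\iint|K(t,t')|\,\big|e\big(R(q_kt)-R(q_kt')\big)-1\big|\,dt\,dt'\longrightarrow0.$$
By the Riemann--Lebesgue lemma, this limit also equals $\|K\|_{L^1}\iint|e(R(t)-R(t'))-1|\,dt\,dt'$. The last integral is positive, so $K=0$. Since $K$ is the kernel of $\mathcal H\mathcal H^*$, where $\mathcal H$ is the integral operator with kernel $H$, we get $H=0$.
\end{proof}

The next Lemma handles the $\T^2$ fibers. Its proof is in the spirit of the coboundary criterion of Moore and Schmidt \cite{MS}.

\begin{Lemma}\label{Lemma fiber}
Let $S$ be an ergodic automorphism of a non-atomic standard probability space $(\Omega,\mathbb P)$. Let $\psi:\Omega\to\R$ be bounded and measurable with mean zero, and let $\chi:\Omega\to(0,\infty)$ be measurable. Let $\varrho$ be a probability measure on $\Omega\times M$ that is invariant under
$$(\omega,v,s)\mapsto\big(S\omega,\ v+\chi(\omega)\lambda^{-s}w_+,\ s+\psi(\omega)\big).$$
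If the law of $(\omega,s\bmod1)$ is $\mathbb P\times\mathrm{Leb}$, then $\varrho=\mathbb P\times\vol$.
\end{Lemma}

\begin{proof}
Lift $\varrho$ to $\Omega\times\T^2\times\R$. The lift projects to $\mathbb P\times\mathrm{Leb}$ on $\Omega\times\R$, with conditional probability measures $\varrho_{\omega,s}$ on $\T^2$. Fix $\xi\in\Z^2\setminus\{0\}$. It suffices to show that $H(\omega,s)=\int e(\xi\cdot v)\,d\varrho_{\omega,s}(v)$ vanishes almost everywhere.

Put $\hat S(\omega,s)=(S\omega,s+\psi(\omega))$ and $c=\xi\cdot w_+\ne0$. By invariance,
$$H(\hat S(\omega,s))=e\big(c\chi(\omega)\lambda^{-s}\big)H(\omega,s)\quad\text{almost everywhere}.$$
For $z\in\R$ define
$$J_{\omega,s}(z)=\int_1^2H(\omega,s-\log_\lambda y)\,e(-cyz)\,dy.$$
By Plancherel's theorem $J_{\omega,s}\in L^2(\R)$. The equation for $H$ gives, for almost every $(\omega,s)$,
$$J_{\hat S(\omega,s)}\big(z+\chi(\omega)\lambda^{-s}\big)=J_{\omega,s}(z).$$
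So the set $E=\{(\omega,s):J_{\omega,s}\ne0\}$ is $\hat S$-invariant. On $E$ let $Z(\omega,s)$ be the smallest median of the finite measure $|J_{\omega,s}(z)|^2dz$. Then
\begin{equation}\label{Eq median}
Z(\hat S(\omega,s))=Z(\omega,s)+\chi(\omega)\lambda^{-s}.
\end{equation}

Since $S$ is ergodic and $\psi$ is integrable with mean zero, Atkinson's theorem \cite{Atkinson} says that $\hat S$ is conservative: almost every point of any measurable set returns to it infinitely often. Suppose $E$ has positive measure. Then so does $E'=\{(\omega,s)\in E:|Z|\le R,\ \chi(\omega)\lambda^{-s}\ge1/R\}$ for some $R>0$. By \eqref{Eq median}, $Z$ increases along orbits, and it gains at least $1/R$ at each visit to $E'$. So there can be only finitely many visits, a contradiction. Thus $J_{\omega,s}=0$ for almost every $(\omega,s)$, and $H=0$ almost everywhere.
\end{proof}

\begin{Corollary}\label{Cor joinings}
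For distinct positive integers $p,p'$, every $T^p\times T^{p'}$-invariant probability measure on $\T^4\times M^4$ is the product of a measure on $\T^4$ with $\vol^{\otimes4}$.
\end{Corollary}

\begin{proof}
By ergodic decomposition we may assume that the measure is ergodic. We show by induction on $j=1,\dots,5$ that the variables
$$\boldsymbol\theta,\ y_1,\dots,y_{j-1},\ \sigma_j,\dots,\sigma_4$$
are independent, with each listed $y$ distributed by $\vol$ and each listed $\sigma$ uniform. The case $j=1$ is Lemma \ref{Lemma circle}, and the case $j=5$ is the Corollary.

Assume the statement for some $j\le4$. Let $\Omega$ be the factor consisting of all the listed variables except $\sigma_j$. It is ergodic and non-atomic. By \eqref{Eq iterates}, the dynamics of $y_j$ over $\Omega$ has the form in Lemma \ref{Lemma fiber}, with
$$\psi=S_h^\alpha\varphi(\theta_j),\qquad\chi=\sum_{l=0}^{h-1}\lambda^{-S_l^\alpha\varphi(\theta_j)}.$$
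Here $h\in\{p,p'\}$, $(\alpha,\varphi)$ is one of the limit pairs, and $\theta_j$ is the $j$-th coordinate of $\boldsymbol\theta$. Since $\theta_j$ is uniform, $\psi$ has mean zero. So $y_j$ has law $\vol$ and is independent of $\Omega$, which is the statement for $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm general} Part (2)]
Zero entropy was proved above. If $\nu$ is $T$-invariant, then $\nu\times\nu$ is $T\times T^2$-invariant. By Corollary \ref{Cor joinings}, $\nu$ is the product of a measure on $\T^2$ with $\vol^{\otimes2}$, and by Lemma \ref{Lemma independent} the measure on $\T^2$ is Lebesgue. So $T$ is uniquely ergodic. Its invariant measure has full support, so $T$ is minimal.

Let $F\in\mathcal C(X)$ and $x\in X$. Write $F=F_0+F_1$, where $F_0\in\mathcal C(\T^2)$ is the average of $F$ over $M^2$. Davenport \cite{Davenport} proved that $\sum_{n\le N}\mu(n)e(nt)=o(N)$ for every $t$. Approximating by trigonometric polynomials, we get \eqref{Eq Sarnak} for $F_0$.

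Let $p\ne p'$ be primes. Every limit of the empirical measures of $(T^{pn}x,T^{p'n}x)_{n\le N}$ is as in Corollary \ref{Cor joinings}, and so it integrates $F_1\otimes\overline{F_1}$ to zero. Hence
$$\frac1N\sum_{n=1}^NF_1(T^{pn}x)\overline{F_1(T^{p'n}x)}\longrightarrow0.$$
The criterion of K\'atai \cite{Katai} and Bourgain--Sarnak--Ziegler \cite[Theorem 2]{BSZ} states that if a bounded sequence $d_n$ satisfies $\sum_{n\le N}d_{pn}\overline{d_{p'n}}=o(N)$ for all distinct primes $p,p'$, then $\sum_{n\le N}\mu(n)d_n=o(N)$. This gives \eqref{Eq Sarnak} for $F_1$.
\end{proof}

\section{Proof of Theorem \ref{Thm dimension}}

\subsection{Dimension at least three}

We place a sparse subshift inside a horseshoe and let all other points drift away from it. The drift is the device of Lin and Tian \cite{LT}. We repeat the short argument, so as to see that $f$ does not depend on $\tau$.

Let $\mathcal A=\{0,\pm1,\pm\mathrm i\}$. Partition $\mathbb N$ into consecutive blocks, where the block that starts at $t$ has length $\max\{1,\lfloor1/(2\tau(t))\rfloor\}$. Let $\Sigma\subset\mathcal A^\Z$ be the smallest subshift containing all sequences that vanish for $n\le0$ and have at most one non-zero symbol in each block. The block lengths tend to infinity, so any interval of length $L$ meets $o(L)$ blocks, uniformly in its position. Therefore the only invariant probability measure on $\Sigma$ is the Dirac mass at the zero sequence.

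Let $|a_n|\le1$. In each block pick an $n$ that maximizes $|a_n|$, and pick $x_n\in\mathcal A$ with $\re(a_nx_n)\ge|a_n|/2$. Put $x_n=0$ elsewhere, so that $x\in\Sigma$. If $\tau(N)\le\frac12$, then every block that meets $[1,N]$ has length at most $1/(2\tau(N))$. At most one of these blocks is not contained in $[1,N]$. Hence
\begin{equation}\label{Eq sparse}
\re\sum_{n=1}^Na_nx_n\ge\tau(N)\sum_{n=1}^N|a_n|-\frac12.
\end{equation}

Let $d=\dim Y\ge3$. A power of Smale's horseshoe gives a smooth, compactly supported isotopy $(\Phi_t)_{0\le t\le1}$ of $\R^2$ with $\Phi_0=\mathrm{id}$, such that $\Phi_1$ is conjugate to the shift on $\mathcal A^\Z$ on some compact invariant set $\Lambda$; see \cite{LT} for details. Take a smooth compactly supported $\chi:\R^{d-2}\to[0,1]$ with $\chi(0)=1$, and put
$$\hat\Phi(y,z)=(\Phi_{\chi(z)}(y),z),\qquad(y,z)\in\R^2\times\R^{d-2}.$$
This diffeomorphism is supported in an open ball $B$. We regard $\R^d$ as a chart of $Y$, and we identify $\Lambda\times\{0\}$ with $\mathcal A^\Z$. The zeroth symbol is locally constant on this compact set, so it extends to a function $f\in C^\infty(Y,\CC)$. Nothing in this paragraph depends on $\tau$.

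Choose a smooth function $b\ge0$ on $\R^d$ with $\{b>0\}=B\setminus\Sigma$. Let $V$ be the time-one map of the vector field $b\,\partial/\partial z_1$, and let $T=V\circ\hat\Phi$, extended to $Y$ by the identity. On $\Sigma$ the map $T$ is the shift, so \eqref{Eq sparse} implies \eqref{Eq main}.

The set $B\setminus\Sigma$ is $T$-invariant, and $z_1\circ T>z_1$ on it. So it is null for every invariant probability measure. Thus all such measures are carried by fixed points, and $h(T)=0$ by the variational principle. It also follows that $\sum_{n\le N}|F(T^{n+1}x)-F(T^nx)|=o(N)$ for all $F\in\mathcal C(Y)$ and $x\in Y$. We conclude as in \cite{AW1}. For every $H\in\mathbb N$,
$$\limsup_{N\to\infty}\Big|\frac1N\sum_{n=1}^N\mu(n)F(T^nx)\Big|\le\|F\|_\infty\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\Big|\frac1H\sum_{h=1}^H\mu(n+h)\Big|.$$
The right side tends to $0$ as $H\to\infty$, by the theorem of Matom\"aki and Radziwi\l\l{} \cite[Theorem 1]{MR}. This proves part (1). \qed

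\subsection{Dimension at most two}

Up to diffeomorphism there are countably many $Y$ of dimension at most two. Fix smooth norms on each of them. For $j\ge1$, let $\mathcal Z_j$ be the $C^1$ closure of the set of zero entropy diffeomorphisms $T$ of $Y$ such that $T$ and $T^{-1}$ have $C^{1+1/j}$ norm at most $j$. By the Arzel\`a--Ascoli theorem, $\mathcal Z_j$ is compact and consists of $C^{1+1/j}$ diffeomorphisms.

All elements of $\mathcal Z_j$ have zero entropy. This is clear on the circle. On a surface, Katok \cite{Katok} proved that a $C^{1+\beta}$ diffeomorphism of positive entropy has a compact hyperbolic invariant set of positive entropy. Such a set persists under $C^1$ small perturbations, so the diffeomorphism is not a $C^1$ limit of zero entropy ones.

Let $\mathcal F_j\subset\mathcal C(Y)$ be the compact set of functions of $C^{1/j}$ norm at most $j$. On the compact metric space $\mathcal Z_j\times\mathcal F_j\times Y$ consider the continuous map and observable
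$$U(T,f,x)=(T,f,Tx),\qquad F(T,f,x)=f(x).$$
Every ergodic measure of $U$ lies over a single pair $(T,f)$, so $h(U)=0$ by the variational principle. For a sequence $a_n$ put
$$R_{Y,j}(N)=\sup_{\omega\in\mathcal Z_j\times\mathcal F_j\times Y}\Big|\frac1N\sum_{n=1}^Na_nF(U^n\omega)\Big|.$$

If Sarnak's conjecture is true and $a_n=\mu(n)$, then $R_{Y,j}(N)\to0$ by the uniformity statement \cite[Corollary 10]{AKLR} quoted in the introduction. Unconditionally, let the $a_n$ be independent uniform random signs, and let $\delta>0$. Since $h(U)=0$, the set of vectors $(F(U^n\omega))_{1\le n\le N}$ has a $\delta$-net in the sup norm with $e^{o(N)}$ elements. Hoeffding's inequality then gives
$$\mathbb P\big(R_{Y,j}(N)>2\delta\big)\le e^{o(N)}\exp\big(-\delta^2N/(4j^2)\big).$$
By the Borel--Cantelli lemma, almost every choice of signs has $R_{Y,j}(N)\to0$ for all $Y$ and $j$. Fix such a choice.

In either case we have countably many sequences tending to zero. Bound them above by rates $\tau_1,\tau_2,\dots$, and put
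$$\tau_0(N)=\sum_{l\ge1}2^{-l}\big(\tau_l(N)/\tau_l(1)\big)^{1/2}.$$
This is a rate, and $R_{Y,j}(N)=o(\tau_0(N))$ for all $Y$ and $j$. Every pair $(T,f)$ as in part (2) lies in $\mathcal Z_j\times\mathcal F_j$ for some $j$, so the proof is complete. \qed

\end{document}
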